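# A short proof of Shen's characterization of the Weil–Petersson class

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Shen states that a circle homeomorphism $h$ is of Weil–Petersson class exactly when it is absolutely continuous and $\log h'\in H^{1/2}$. We prove both implications by direct computation, without conformal welding, Teichmüller theory, or the theory of BMO and weights.

(1) For the necessity, we average the complex derivative of a given quasiconformal extension over disks tangent to the boundary. The logarithm of this average has square integrable $\bar\partial$-derivative and becomes real at the boundary. A Fourier series estimate then gives the result.

(2) For the sufficiency, we use one extension of Beurling–Ahlfors type. A single pointwise inequality shows that it is quasiconformal and that its Beltrami coefficient is square integrable.

## 1 Introduction and statement of the main result

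We first fix the notation. Write $\Delta$ for the unit disk, $S^1$ for the unit circle, and $\mathbb U$ for the upper half plane. Throughout, $z=x+iy$ and $\zeta=\xi+i\eta$. The Beltrami coefficient of a quasiconformal mapping $f$ is $\mu_f=\bar\partial f/\partial f$. Functions on $S^1$ are regarded as $2\pi$-periodic functions on $\mathbb R$. An integrable function $u$ with Fourier coefficients $a_n(u)$ lies in the Sobolev space $H^{1/2}$ when
$$\|u\|^2\doteq\sum_{n\in\mathbb Z}|n||a_n(u)|^2<\infty.\tag{1.1}$$

A sense-preserving homeomorphism $h$ of $S^1$ can be written as $h(e^{ix})=e^{i\phi(x)}$, where the lift $\phi$ is an increasing homeomorphism of $\mathbb R$ with $\phi(x+2\pi)=\phi(x)+2\pi$. Absolute continuity of $h$ means local absolute continuity of $\phi$, and
$$\log h'(e^{ix})=\log\phi'(x)+i(\phi(x)-x).\tag{1.2}$$
The Weil–Petersson class $\operatorname{WP}(S^1)$ consists of those $h$ which have a quasiconformal extension $f:\Delta\to\Delta$ with
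$$\iint_\Delta\frac{|\mu_f(z)|^2}{(1-|z|^2)^2}\,dxdy<\infty.\tag{1.3}$$
This class was studied by Cui [Cu] and by Takhtajan–Teo [TT]. The latter asked for a description involving $h$ alone, and Shen [Sh] gave the following answer.

**Theorem 1.1 ([Sh]).** *For a sense-preserving homeomorphism $h$ of $S^1$, one has $h\in\operatorname{WP}(S^1)$ if and only if $h$ is absolutely continuous and $\log h'\in H^{1/2}$.*

Our purpose is to give an elementary proof of this theorem.

The proofs of the "only if" part that we know (see [Sh], [STW], [WM2], [Ma]) pass through the conformal welding of $h$. They rest on the theorem of [Cu] and [TT], or a variant of it, that the logarithms of the derivatives of both welding maps have finite Dirichlet integral. They then use the boundary behavior of these maps and the invariance of $H^{1/2}$ under quasisymmetric changes of variable. We replace this whole chain by one differentiation under the integral sign, one normal family argument, and one estimate of Fourier coefficients. This is the main new point of the paper.

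For the "if" part, Shen [Sh] inverts an operator built from the pull-back by $h$, settles the case of small norm, and concludes by approximation and the group property of $\operatorname{WP}(S^1)$. Shen–Tang [ST] handle small norms on the line with Semmes' version [Se] of the Beurling–Ahlfors extension [BA], and then compose. Wu–Hu–Shen [WHS] carried this result over to the circle. Wei–Matsuzaki [WM1] avoid the smallness assumption by means of the heat kernel extension of [FKP], $A_\infty$ weights and the John–Nirenberg inequality. Related work of Bishop [Bi] and Martin–Yao [MY] characterizes the class by quasisymmetry ratios instead of derivatives.

Our proof of the "if" part follows the strategy of [ST] and [WM1], and we estimate $\bar\partial F$ as in [Se] and [ST]. The simplification has two sources. We choose a kernel for which the Jacobian is a variance, so that it has an immediate lower bound. We also obtain exponential integrability from the Lebedev–Milin inequality, which requires no smallness and is proved in a few lines. Quasisymmetry of $h$ never has to be checked.

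The paper is arranged as follows. Section 2 lists the textbook facts that we use and moves the problem to the half plane. Section 3 contains two lemmas on $H^{1/2}$. Section 4 introduces the averaged derivative, and Section 5 proves Theorem 1.1.

## 2 Preliminaries on quasiconformal mappings

We need only the following standard facts about quasiconformal mappings (see [Ah], [LV]). Here $0\le k<1$.

**(Q1)** A quasiconformal mapping $G$ with $\|\mu_G\|_\infty\le k$ belongs to $W^{1,2}_{\rm loc}$, and $\iint_E|\partial G|^2\le(1-k^2)^{-1}\operatorname{area}G(E)$ for each compact set $E$ in its domain.

**(Q2)** Points and lines are removable for quasiconformal homeomorphisms.

**(Q3)** The quasiconformal homeomorphisms $G$ of $\mathbb C$ which fix $0$ and $1$ and satisfy $\|\mu_G\|_\infty\le k$ form a compact family under locally uniform convergence.

Put $\Sigma_\delta=[0,2\pi]\times(0,\delta)$ and $\Sigma=[0,2\pi]\times(0,\infty)$. The following reduction is routine (compare the appendix of [WM1]).

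**Lemma 2.1.** *We have $h\in\operatorname{WP}(S^1)$ if and only if $\phi$ extends to a homeomorphism $F$ of $\mathbb U\cup\mathbb R$, quasiconformal in $\mathbb U$, such that*
$$F(z+2\pi)=F(z)+2\pi,\qquad\iint_\Sigma\frac{|\mu_F|^2}{y^2}\,dxdy<\infty.\tag{2.1}$$

*Proof.* In (1.3) we may require $f(0)=0$. Indeed, we can follow $f$ by a diffeomorphism of $\Delta$ which sends $f(0)$ to $0$ and is the identity near $S^1$. This changes $\mu_f$ only on a compact set.

The relation $f(e^{iz})=e^{iF(z)}$ matches the quasiconformal extensions $f$ of $h$ that fix $0$ with the quasiconformal extensions $F$ of $\phi$ that commute with $z\mapsto z+2\pi$. (Use (Q2) at the origin.) Moreover $|\mu_F(z)|=|\mu_f(e^{iz})|$, so the integral in (1.3) equals $\iint_\Sigma|\mu_F|^2(2\sinh y)^{-2}dxdy$. Since $\mu_F$ is bounded, this is finite exactly when the integral in (2.1) is. $\square$

## 3 Two lemmas

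For a periodic function $u$, integrable over a period, denote its Poisson integral by
$$Pu(z)=\frac1\pi\int_{\mathbb R}\frac{u(x+ty)}{1+t^2}\,dt=\sum_{n\in\mathbb Z}a_n(u)e^{inx-|n|y},\qquad z\in\mathbb U.\tag{3.1}$$
The first lemma is the Lebedev–Milin inequality (see [Du, Chapter 5]), together with a local version of it. We include the classical proof.

**Lemma 3.1.** *Let $u\in H^{1/2}$ be real valued. Then*
$$\frac1{2\pi}\int_0^{2\pi}e^{2u}\,dx\le e^{2a_0(u)+2\|u\|^2},\tag{3.2}$$
$$\int_{-1}^1e^{2|u(x+ty)-Pu(z)|}\,dt\le4\pi e^{2\|u\|^2},\qquad z\in\mathbb U.\tag{3.3}$$

*Proof.* Let $\alpha_n=2a_n(u)$ and $g(w)=\sum_{n\ge1}\alpha_nw^n$, so that $\operatorname{Re}g$ has radial limits $u-a_0(u)$ almost everywhere. Write $e^{g(w)}=\sum_{n\ge0}\beta_nw^n$. From $(e^g)'=g'e^g$ we get $n\beta_n=\sum_{j=1}^nj\alpha_j\beta_{n-j}$. By the Cauchy–Schwarz inequality,
$$n|\beta_n|^2\le\sum_{j=1}^nj^2|\alpha_j|^2|\beta_{n-j}|^2.$$
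Thus $p(r)=\sum j|\alpha_j|^2r^j$ and $b(r)=\sum|\beta_n|^2r^n$ satisfy $b'\le p'b$ on $[0,1)$, with $b(0)=1$ and $p(0)=0$. Hence $b\le e^p\le e^{2\|u\|^2}$. Since $b(r^2)$ is the mean of $e^{2\operatorname{Re}g}$ on $|w|=r$, Fatou's lemma gives (3.2).

Next let $\gamma$ be a Möbius transformation of $\Delta$ with $\gamma(0)=e^{iz}$. Then $a_0(v\circ\gamma)=Pv(z)$ for each $v\in L^1(S^1)$. Also $\|u\circ\gamma\|=\|u\|$, because $2\pi\|u\|^2$ is the Dirichlet integral of the harmonic extension of $u$ to $\Delta$. Applied to $\pm u\circ\gamma$, inequality (3.2) therefore reads
$$P(e^{\pm2u})(z)\le e^{\pm2Pu(z)+2\|u\|^2}.$$
The kernel in (3.1) is at least $1/(2\pi)$ on $[-1,1]$, and $e^{2|s|}\le e^{2s}+e^{-2s}$. This gives (3.3). $\square$

The second lemma is a form of the usual $L^2$ estimate for $\bar\partial$ under a real boundary condition. It does not assume that boundary values exist.

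**Lemma 3.2.** *Let $\sigma$ be of class $C^1$ on $\{0<y\le\delta\}$ and $2\pi$-periodic in $x$. Suppose that $\bar\partial\sigma\in L^2(\Sigma_\delta)$ and that $\operatorname{Im}\sigma\to0$ uniformly as $y\to0$. Then the Fourier coefficients $c_n(y)$ of $\sigma(\cdot+iy)$ satisfy*
$$\sup_{0<y<\delta}\Big(|c_0(y)|^2+\sum_{n\in\mathbb Z}|n||c_n(y)|^2\Big)<\infty.$$

*Proof.* The $n$-th Fourier coefficient of $-2i\bar\partial\sigma$ is $c_n'+nc_n$. By Parseval's identity, the numbers $B_n=\int_0^\delta|c_n'+nc_n|^2dy$ have a finite sum. In particular $c_0'\in L^2(0,\delta)$, so $c_0$ is bounded. Since
$$|c_n'+nc_n|^2\ge4n\operatorname{Re}(c_n'\overline{c_n})=2n(|c_n|^2)',$$
we have
$$2n\big(|c_n(t)|^2-|c_n(s)|^2\big)\le B_n,\qquad n\in\mathbb Z,\quad0<s<t\le\delta.\tag{3.4}$$

Fix $n\ge1$. Using (3.4) with index $-n$ and $(s,t)=(y,\delta)$ gives
$$2n|c_{-n}(y)|^2\le M_n\doteq2n|c_{-n}(\delta)|^2+B_{-n}.$$
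The hypothesis on $\operatorname{Im}\sigma$ implies $c_n(s)-\overline{c_{-n}(s)}\to0$ as $s\to0$. Hence, using (3.4) with index $n$ and $t=y$, and letting $s\to0$, we get
$$2n|c_n(y)|^2\le M_n+B_n.$$
Finally, $\sum M_n<\infty$ because $\sigma(\cdot+i\delta)$ is of class $C^1$. $\square$

## 4 The averaged derivative

In this section $F$ is an extension of $\phi$ as in Lemma 2.1. By (Q2), the rule $F(\bar z)=\overline{F(z)}$ makes $F$ a quasiconformal homeomorphism of $\mathbb C$. Put $\mu=\mu_F$ and $k=\|\mu\|_\infty$. For $z\in\mathbb U$ define
$$A(z)\doteq\frac2{\pi y}\iint_\Delta F(z+y\zeta)\,\bar\zeta\,d\xi d\eta,\qquad q(z)\doteq\frac{\phi(x+y)-\phi(x)}y>0.\tag{4.1}$$
Both functions are $2\pi$-periodic in $x$. If $F$ were holomorphic, $A$ would be $F'$.

Two older ideas motivate this definition. When $\mu$ is differentiable, one can study $\log\partial F$ through a $\bar\partial$-equation, as in [Ah, Chapter V]. For general $\mu$, Astala–Gehring [AG] obtained a substitute for $|F'|$ by averaging the logarithm of the Jacobian over disks. The average $A$ is instead linear in $F$ and complex valued, and this yields an exact formula.

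**Lemma 4.1.** *The function $A$ is of class $C^1$ in $\mathbb U$, and*
$$\bar\partial A(z)=\frac2{\pi y}\iint_\Delta(\bar\zeta+i\bar\zeta^2)\,(\bar\partial F)(z+y\zeta)\,d\xi d\eta.\tag{4.2}$$

*Proof.* First let $F$ be any smooth function on $\mathbb C$. Since $\bar\partial y=i/2$, differentiating (4.1) gives
$$\bar\partial A(z)=\frac2{\pi y}\iint_\Delta\left[(\bar\zeta+i\bar\zeta^2)\,\bar\partial F+\frac i2\Big(|\zeta|^2\partial F-\bar\zeta^2\,\bar\partial F-\frac{\bar\zeta}yF\Big)\right]d\xi d\eta,$$
where $F$ and its derivatives are evaluated at $z+y\zeta$. In polar coordinates $\zeta=re^{i\theta}$ we have $\partial_\theta=i(\zeta\partial_\zeta-\bar\zeta\partial_{\bar\zeta})$. So the second term in the bracket equals
$$\frac1{2y}\,\partial_\theta\big(\bar\zeta F(z+y\zeta)\big),$$
and its integral vanishes. This proves (4.2) for smooth $F$.

In general, approximate $F$ in $W^{1,2}_{\rm loc}(\mathbb C)$ by smooth functions $F_j$. The corresponding $A_j(z)$ and their first derivatives are integrals of $F_j$, $\partial F_j$ and $\bar\partial F_j$ over the disk $z+y\Delta$, against kernels which are bounded locally uniformly in $z\in\mathbb U$. Hence $A_j\to A$ in $C^1$ on compact subsets of $\mathbb U$, and (4.2) passes to the limit. $\square$

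The next lemma uses rescaling, a familiar device for asymptotically conformal mappings.

**Lemma 4.2.** *As $y\to0$, $A(z)/q(z)\to1$ uniformly in $x$. Moreover,*
$$\iint_\Delta|(\partial F)(z+y\zeta)|^2\,d\xi d\eta\le C(k)\,q(z)^2,\qquad z\in\mathbb U.\tag{4.3}$$

*Proof.* The mappings
$$G_z(\zeta)=\frac{F(x+y\zeta)-\phi(x)}{y\,q(z)},\qquad\zeta\in\mathbb C,$$
fix $0$ and $1$ and have Beltrami coefficients $\mu(x+y\zeta)$. By (Q3) they are uniformly bounded on each disk $|\zeta|\le R$. Thus (Q1) gives
$$\iint_{|\zeta|\le R}|\partial G_z|^2\,d\xi d\eta\le C(k,R).\tag{4.4}$$
Since $(\partial G_z)(i+\zeta)=(\partial F)(z+y\zeta)/q(z)$, the case $R=2$ yields (4.3).

If $Ry<\pi$, the symmetry and periodicity of $|\mu|$ give
$$\iint_{|\zeta|\le R}|\mu(x+y\zeta)|^2\,d\xi d\eta\le\frac2{y^2}\iint_{\Sigma_{Ry}}|\mu(\zeta)|^2\,d\xi d\eta\le2R^2\iint_{\Sigma_{Ry}}\frac{|\mu(\zeta)|^2}{\eta^2}\,d\xi d\eta.$$
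By (2.1), the right side tends to $0$ with $y$. Together with (4.4) and the Cauchy–Schwarz inequality, this shows that $\bar\partial G_z\to0$ in $L^1_{\rm loc}(\mathbb C)$ as $y\to0$, uniformly in $x$.

By Weyl's lemma and (Q3), any locally uniform limit of a sequence $G_{z_j}$ with $\operatorname{Im}z_j\to0$ is a holomorphic homeomorphism of $\mathbb C$ fixing $0$ and $1$. It is therefore the identity. By compactness, $G_z\to\operatorname{id}$ locally uniformly as $y\to0$, uniformly in $x$. Consequently
$$\frac{A(z)}{q(z)}=\frac2\pi\iint_\Delta G_z(i+\zeta)\,\bar\zeta\,d\xi d\eta\longrightarrow\frac2\pi\iint_\Delta(i+\zeta)\,\bar\zeta\,d\xi d\eta=1.\qquad\square$$

## 5 Proof of Theorem 1.1

**Proof of the "only if" part.** Let $h\in\operatorname{WP}(S^1)$, and keep the notation of Section 4. By Lemma 4.2 there is $\delta>0$ such that $|A/q-1|\le1/2$ for $0<y\le\delta$. On this strip the principal logarithm $\sigma=\log A$ is periodic and of class $C^1$, and
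$$\sigma-\log q\to0\quad\text{uniformly as }y\to0.\tag{5.1}$$
In particular $\operatorname{Im}\sigma\to0$ uniformly.

Substitute $\bar\partial F=\mu\,\partial F$ in (4.2). The Cauchy–Schwarz inequality, (4.3) and the bound $|A|\ge q/2$ give
$$|\bar\partial\sigma(z)|^2=\frac{|\bar\partial A(z)|^2}{|A(z)|^2}\le\frac{C}{y^2}\iint_\Delta|\mu(z+y\zeta)|^2\,d\xi d\eta,\qquad0<y\le\delta,\tag{5.2}$$
where $C$ depends only on $k$. For fixed $\zeta\in\Delta$ we have $z+y\zeta=(x+y\xi)+i(1+\eta)y$. Using periodicity in $x$ and rescaling $y$, we find
$$\iint_\Sigma\frac{|\mu(z+y\zeta)|^2}{y^2}\,dxdy=(1+\eta)\iint_\Sigma\frac{|\mu(z)|^2}{y^2}\,dxdy.$$
Integrating (5.2) therefore gives $\bar\partial\sigma\in L^2(\Sigma_\delta)$. By Lemma 3.2, the real functions $u_y=\operatorname{Re}\sigma(\cdot+iy)$ satisfy
$$|a_0(u_y)|+\|u_y\|\le M,\qquad0<y<\delta,\tag{5.3}$$
for some constant $M$.

Now $q(x+iy)\le2|A(x+iy)|=2e^{u_y(x)}$. By (3.2) and (5.3), the difference quotients $q(\cdot+iy)$ are bounded in $L^2(0,2\pi)$. They converge in the sense of distributions to the derivative of $\phi$. Hence $\phi$ is locally absolutely continuous, with $\phi'\in L^2(0,2\pi)$.

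By (5.1), $u_y\to u\doteq\log\phi'$ almost everywhere, where the value $-\infty$ is allowed for the moment. The $u_y$ are bounded in $L^2(0,2\pi)$ by (5.3). Thus $u\in L^2(0,2\pi)$ by Fatou's lemma, and $u_y\to u$ in $L^1(0,2\pi)$ by uniform integrability. So $a_n(u_y)\to a_n(u)$ for each $n$, and (5.3) gives $\|u\|\le M$.

Finally, the periodic function $\phi(x)-x$ has a square integrable derivative, so it also lies in $H^{1/2}$. By (1.2), $\log h'\in H^{1/2}$. $\square$

**Proof of the "if" part.** Let $h$ be absolutely continuous with $\log h'\in H^{1/2}$. Taking real parts, we get $u\doteq\log\phi'\in H^{1/2}$. Define
$$F(z)\doteq\frac12\int_{-1}^1(1+3it)\,\phi(x+ty)\,dt,\qquad y\ge0.\tag{5.4}$$
Then $F$ is continuous, equals $\phi$ on $\mathbb R$, and satisfies $F(z+2\pi)=F(z)+2\pi$. Since $\phi$ is strictly increasing, $F(\mathbb U)\subset\mathbb U$. Formula (5.4) extends the identity to the identity, and $\phi-\operatorname{id}$ is bounded, so $F(z)-z$ is bounded. It follows that $F$ is proper as a self-map of $\mathbb U\cup\mathbb R$, and also as a self-map of $\mathbb U$.

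The moments
$$m_j(z)=\frac12\int_{-1}^1t^j\phi'(x+ty)\,dt=\frac1{2y^{j+1}}\int_{x-y}^{x+y}(s-x)^j\phi'(s)\,ds$$
are continuous in $\mathbb U$. Since $\phi$ is locally absolutely continuous, $F_x=m_0+3im_1$ and $F_y=m_1+3im_2$. So $F$ is of class $C^1$ in $\mathbb U$, and its $\bar\partial$-derivative and Jacobian are
$$\bar\partial F=\tfrac12(m_0+4im_1-3m_2),\qquad J_F=3(m_0m_2-m_1^2).\tag{5.5}$$

Fix $z\in\mathbb U$. Put $c=Pu(z)$ and $v(t)=u(x+ty)-c$, so that $\phi'(x+ty)=e^ce^{v(t)}$. By (3.3),
$$\int_{-1}^1e^{2|v|}\,dt\le L\doteq4\pi e^{2\|u\|^2}.\tag{5.6}$$
The polynomial $1+4it-3t^2$ has integral zero over $[-1,1]$, and its modulus there is at most $8$. Using $|e^v-1|\le|v|e^{|v|}$ and the Cauchy–Schwarz inequality, we obtain
$$|\bar\partial F(z)|^2=\frac{e^{2c}}{16}\left|\int_{-1}^1(1+4it-3t^2)(e^{v}-1)\,dt\right|^2\le4Le^{2c}\int_{-1}^1v^2\,dt.\tag{5.7}$$
For the Jacobian, (5.5) and the Cauchy–Schwarz inequality give
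$$J_F(z)=\frac{3e^{2c}}8\int_{-1}^1\!\int_{-1}^1(s-t)^2e^{v(s)+v(t)}\,dsdt\ge\frac{3e^{2c}}8\left(\frac{\int_{-1}^1\int_{-1}^1|s-t|\,dsdt}{\int_{-1}^1e^{-v}\,dt}\right)^2\ge\frac{8e^{2c}}{3L^2}.\tag{5.8}$$

Thus $F:\mathbb U\to\mathbb U$ is a proper local diffeomorphism. It is therefore a covering map, and so a diffeomorphism. Being a proper continuous bijection of $\mathbb U\cup\mathbb R$, it is also a homeomorphism of that set. Dividing (5.7) by (5.8) gives
$$\frac{|\mu_F(z)|^2}{1-|\mu_F(z)|^2}=\frac{|\bar\partial F(z)|^2}{J_F(z)}\le2L^3\int_{-1}^1|u(x+ty)-Pu(z)|^2\,dt.\tag{5.9}$$
By (5.6) the right side is at most $2L^4$. Hence $F$ is quasiconformal.

It remains to integrate (5.9). For $|t|\le1$ we have $|e^{inty}-e^{-|n|y}|\le2\min(1,|n|y)$. By (3.1) and Parseval's identity,
$$\iint_\Sigma\frac{|u(x+ty)-Pu(z)|^2}{y^2}\,dxdy\le8\pi\sum_{n\in\mathbb Z}|a_n(u)|^2\int_0^\infty\frac{\min(1,n^2y^2)}{y^2}\,dy=16\pi\|u\|^2.$$
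Therefore
$$\iint_\Sigma\frac{|\mu_F|^2}{y^2}\,dxdy\le64\pi L^3\|u\|^2<\infty,$$
and Lemma 2.1 shows that $h\in\operatorname{WP}(S^1)$. $\square$

## References

[Ah] L. V. Ahlfors, *Lectures on Quasiconformal Mappings*, Van Nostrand, 1966.

[AG] K. Astala and F. W. Gehring, Quasiconformal analogues of theorems of Koebe and Hardy–Littlewood, *Michigan Math. J.* 32 (1985), 99–107.

[BA] A. Beurling and L. V. Ahlfors, The boundary correspondence under quasiconformal mappings, *Acta Math.* 96 (1956), 125–142.

[Bi] C. J. Bishop, Function theoretic characterizations of Weil–Petersson curves, *Rev. Mat. Iberoam.* 38 (2022), 2355–2384.

[Cu] G. Cui, Integrably asymptotic affine homeomorphisms of the circle and Teichmüller spaces, *Sci. China Ser. A* 43 (2000), 267–279.

[Du] P. L. Duren, *Univalent Functions*, Springer, 1983.

[FKP] R. Fefferman, C. Kenig and J. Pipher, The theory of weights and the Dirichlet problem for elliptic equations, *Ann. of Math.* 134 (1991), 65–124.

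[LV] O. Lehto and K. I. Virtanen, *Quasiconformal Mappings in the Plane*, 2nd ed., Springer, 1973.

[MY] G. Martin and C. Yao, Integrable distortion I: Weil–Petersson circle homeomorphisms and the Schoen conjecture, arXiv:2610.25580.

[Ma] K. Matsuzaki, Integrable Teichmüller spaces for analysis on Weil–Petersson curves, arXiv:2508.20341.

[Se] S. Semmes, Quasiconformal mappings and chord-arc curves, *Trans. Amer. Math. Soc.* 306 (1988), 233–263.

[Sh] Y. Shen, Weil–Petersson Teichmüller space, *Amer. J. Math.* 140 (2018), 1041–1074; arXiv:1304.3197.

[ST] Y. Shen and S. Tang, Weil–Petersson Teichmüller space II: smoothness of flow curves of $H^{3/2}$-vector fields, *Adv. Math.* 359 (2020), 106891; arXiv:1801.10361.

[STW] Y. Shen, S. Tang and L. Wu, Weil–Petersson and little Teichmüller spaces on the real line, *Ann. Acad. Sci. Fenn. Math.* 43 (2018), 935–943.

[TT] L. A. Takhtajan and L.-P. Teo, Weil–Petersson metric on the universal Teichmüller space, *Mem. Amer. Math. Soc.* 183 (2006), no. 861.

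[WM1] H. Wei and K. Matsuzaki, The $p$-Weil–Petersson Teichmüller space and the quasiconformal extension of curves, arXiv:2111.13896.

[WM2] H. Wei and K. Matsuzaki, The $p$-integrable Teichmüller space for $p\ge1$, arXiv:2210.04720.

[WHS] L. Wu, Y. Hu and Y. Shen, Weil–Petersson Teichmüller space revisited, *J. Math. Anal. Appl.* 491 (2020), 124304.
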